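\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\mathbb{E}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\lr}{\mathcal{L}}
\newcommand{\pr}{\mathcal{P}}
\newcommand{\mr}{\mathcal{M}}
\newcommand{\gr}{\mathcal{G}}
\newcommand{\hr}{\mathcal{H}}
\newcommand{\qr}{\mathcal{Q}}
\newcommand{\dd}{\partial}
\newcommand{\de}{\Delta}
\newcommand{\hv}{\widehat v}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sn}[1]{\|#1\|_{\mathbb S}}
\allowdisplaybreaks

\title{Fully Nonlinear HJB Equations for Mean Field Type Control\\ with Controlled Jumps and Common Noise}
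\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mean field type control problems in which the control acts on the drift, the diffusion and the jumps, for both an individual and a common noise. The diffusions may degenerate and the jumps may have infinite activity. We prove that the value function is the unique global-in-time classical solution of the fully nonlinear HJB integro-partial differential equation on the Wasserstein space, and that the closed-loop equation has a unique solution. The structural assumption is displacement convexity of the terminal cost and of the minimized Hamiltonian. The result contains the classical solvability theorem of Bensoussan, Huang, Tang and Yam, in which only the drift is controlled, the jump intensity is finite and there is no common noise. Second derivatives in the measure are needed only when a common Brownian motion is present.
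\end{abstract}

\section{Introduction}

In a mean field type control (MFTC) problem, the dynamics and the cost depend on the law of the controlled state. For the maximum principle and its forward-backward stochastic differential equations (FBSDEs), we refer to \cite{CD15,CD18}; for dynamic programming, to \cite{PW}. Once the control enters the noise, the Hamilton--Jacobi--Bellman (HJB) equation is fully nonlinear. For its viscosity solutions, see \cite{BCE,ZTZ} in the Brownian case and \cite{BIRS} in the case of jumps. It\^o formulas and HJB equations for smooth value functions with individual or common jumps can be found in \cite{BWWY,GPW,TT}.

Less is known about the existence of classical solutions. The closest work is that of Bensoussan, Huang, Tang and Yam \cite{BHTY}, who treat nonlinear jump-diffusions through the cone property introduced in \cite{BWYY}. They construct the optimal control when the diffusion is controlled. Their theorem on the HJB equation \cite[Theorem 6.2]{BHTY}, however, requires an uncontrolled diffusion, and an uncontrolled affine jump coefficient with finite intensity. Affine Brownian dynamics were studied earlier in \cite{BHTY0}. The second-order equations in the recent paper \cite{Huang} are also solved for uncontrolled diffusions. Without mean field interaction, Li and Yu \cite{LY} obtain classical solutions of second-order HJB equations for linear dynamics and uniformly convex cost functionals. For Brownian mean field games with volatility control, Mou, Zhang and Zhou prove local well-posedness of the master equation \cite{MZZ2}, and global well-posedness for separable Hamiltonians under Lasry--Lions monotonicity \cite{MZZ1}.

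In this article we minimize
\begin{equation}\label{cost}
J_{t,\xi}(v):=\e\Big[\int_t^T f(s,X_s,\lr(X_s),v_s)\,ds+G(\lr(X_T))\Big]
\end{equation}
subject to $X_t=\xi$ and
\begin{equation}\label{state}
dX_s=b\,ds+\sigma\,dB_s+\int_E\gamma(e)\,\mathring N(de,ds)+\sigma^0dB^0_s+\int_E\gamma^0(e)\,\mathring N^0(de,ds).
\end{equation}
Here $\lr(X_s)$ is the law of $X_s$ given the common noise $(B^0,N^0)$, and all five coefficients are functions of $(s,X_{s-},\lr(X_{s-}),v_s)$. Our main result, Theorem~\ref{thm:main}, states that the value function $V$ is the unique classical solution of the HJB equation. Without common noise, and with $U:=\frac{dV}{d\nu}(t,\mu)$, that equation is
\begin{equation}\label{HJB0}
\begin{aligned}
\dd_tV(t,\mu)+\int_{\br^n}\inf_{v\in\br^d}\Big\{&f+b\cdot DU(x)+\tfrac12{\rm Tr}\big[\sigma\sigma^\top D^2U(x)\big]\\
&+\int_E\big[U(x+\gamma(e))-U(x)-DU(x)\cdot\gamma(e)\big]\lambda(de)\Big\}\mu(dx)=0,
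\end{aligned}
\end{equation}
with $f,b,\sigma,\gamma$ evaluated at $(t,x,\mu,v)$. The theorem contains \cite[Theorem 6.2]{BHTY} (see Corollary~\ref{cor}) and extends it in four directions.
\begin{enumerate}
\item The diffusion and the jumps may be controlled and nonlinear. One control variable may enter all the coefficients.
\item The jump intensities may be infinite.
\item Common Brownian and Poisson noises are allowed, and both may be controlled.
\item The data need only be continuous in time. Their second derivatives in the measure are not needed unless $B^0$ is present.
\end{enumerate}
To our knowledge, no global classical solvability theorem was available for general convex MFTC problems with controlled jumps or a controlled common noise.

As in \cite{BHTY,LY}, we pass from a Hamiltonian system to the value function. We use the continuation method of \cite{HP,Wu}, and the pair of flows started from a random variable and from a point, as in \cite{BLPR,CCD}. The difficulty is that the optimal feedback now depends on second derivatives of $V$, so it cannot be expected to be Lipschitz in the state or H\"older in time. Three arguments replace these properties. First, $L^2$-stability of convex-concave Hamiltonian systems already gives continuity of the second derivatives. Second, the minimization in the HJB equation need not be convex in the control, but it is solved by a convex dual problem; this gives the time derivative with no time regularity of the optimal control. Third, uniqueness is proved with nearly optimal controls, so no closed-loop equation has to be solved for a competing solution.

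Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:mp} gives the assumptions and the sufficient maximum principle. Section~\ref{sec:fb} studies the FBSDEs and their derivatives. Section~\ref{sec:val} establishes the regularity of $V$ in the measure, and Section~\ref{sec:hjb} proves the main theorem. Two proofs are deferred to Appendices~\ref{app:A} and~\ref{app:B}.

\section{Preliminaries and problem formulation}\label{sec:pre}

\subsection{Probability spaces and notations}

We work on a product probability space $\Omega=\Omega^0\times\Omega^1$. The factor $\Omega^1$ carries an atomless, countably generated $\sigma$-field $\f^1_0$, a $k$-dimensional Brownian motion $B$, and a Poisson measure $N$ with intensity $\lambda(de)ds$. The factor $\Omega^0$ carries a $k_0$-dimensional Brownian motion $B^0$ and a Poisson measure $N^0$ with intensity $\lambda^0(de)ds$. These objects are independent, and $\lambda,\lambda^0$ are $\sigma$-finite measures on a Polish space $E$. Any of $k,k_0,\lambda,\lambda^0$ may be zero. A ring denotes compensation. The augmented natural filtrations are $(\f^0_s)$, $(\f^1_s)$ and $(\f_s)$. The martingale representation theorem holds for them; see \cite{TL}.

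The coefficients take values in the Hilbert space
\[
K:=\br^n\times\br^{n\times k}\times L^2_\lambda(E;\br^n)\times\br^{n\times k_0}\times L^2_{\lambda^0}(E;\br^n).
\]
For a $K$-valued process $\varphi=(b,\sigma,\gamma,\sigma^0,\gamma^0)$, we abbreviate the right side of \eqref{state} to $\varphi_s\,dM_s$. For $z\in K$, we obtain $z^\sharp$ by replacing the first component of $z$ with $0$.

We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2(\Omega)$. The space $\mr$ consists of the predictable processes with $\|\varphi\|_\mr^2:=\int\|\varphi_s\|^2ds<\infty$, identified $ds\otimes d\mathbb P$-a.e. In integrands we therefore need not distinguish $X_{s-}$ from $X_s$. Let $\bL$, $\bK$, $\bU$ be the spaces $L^2(\Omega^1)$ with values in $\br^n$, $K$, $\br^d$, and let $\e^1$ be the expectation on $\Omega^1$. An element $X$ of $L^2(\Omega;\br^n)$ is also an $\bL$-valued random variable on $\Omega^0$, and $\lr(X)$ is the law of $X(\omega^0,\cdot)$. Maps defined on $\bL$ are applied to $X$ for each $\omega^0$.

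We often use the fact that a continuous map with linear (resp.\ quadratic) growth turns $L^2$-convergence into $L^2$- (resp.\ $L^1$-) convergence. The letter $C$ denotes constants independent of the initial data.

\subsection{Wasserstein space and derivatives of functionals}

Let $\pr_2$ be the space of probability measures on $\br^n$ with $|m|_2^2:=\int|x|^2m(dx)<\infty$, with the Wasserstein distance $W_2$. The linear functional derivative of $F$ is a continuous function $\frac{dF}{d\nu}(m)(y)$, of quadratic growth in $y$ locally uniformly in $m$, such that
\[
\lim_{\epsilon\downarrow0}\frac{F(m+\epsilon(m'-m))-F(m)}{\epsilon}=\int\frac{dF}{d\nu}(m)(y)\,(m'-m)(dy).
\]
We normalize it to vanish at $y=0$ and put $\dd_\mu F:=D_y\frac{dF}{d\nu}$. The lift of $F$ is $\wt F(X):=F(\lr(X))$. If $\dd_\mu F$ is continuous with linear growth, then $\wt F$ is $C^1$ on $\bL$ and $D\wt F(X)=\dd_\mu F(\lr(X))(X)$; see \cite[Vol.~I, Chapter 5]{CD18}. A function $F(t,X)$, with $X$ in a Hilbert space, is of \emph{class $C^2_s$} if its gradient in $X$ is G\^ateaux differentiable and $(t,X,Y)\mapsto D^2F(t,X)Y$ is continuous.

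\subsection{Problem formulation}

Let $\Phi=(b,\sigma,\gamma,\sigma^0,\gamma^0):[0,T]\times\br^n\times\pr_2\times\br^d\to K$. Given $\xi\in L^2(\f_t;\br^n)$ and an $\br^d$-valued control $v\in\mr$, the state $X^v$ solves $dX_s=\Phi(s,X_s,\lr(X_s),v_s)\,dM_s$ with $X_t=\xi$. Problem $(\mathbf P^{t,\xi})$ is to minimize \eqref{cost}, and its infimum is denoted by $\mathcal V(t,\xi)$. For $z\in K$, the Lagrangian and the Hamiltonian are
\[
L(t,x,m,v,z):=\Phi(t,x,m,v)\cdot z+f(t,x,m,v),\qquad H(t,x,m,z):=\inf_{v\in\br^d}L(t,x,m,v,z).
\]
Note that $H$ is concave in $z$. We set $\wt H(t,X,Z):=\e^1H(t,X,\lr(X),Z)$ on $\bL\times\bK$, and define $\wt L$ and $\wt f$ in the same way.

\section{Maximum principle}\label{sec:mp}

\subsection{Assumptions}

The constants $\kappa,\Lambda>0$ are fixed, and all bounds are uniform in $t$.

\medskip
{\bf (H1)} $\Phi$ and $f$ are continuous, $\Phi$ is $\Lambda$-Lipschitz in $(x,m)$, and
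\[
|\Phi|^2+|f|\le\Lambda\big(1+|x|^2+|m|_2^2+|v|^2\big).
\]

{\bf (H2)} The infimum defining $H$ is attained at a continuous function $\hv(t,x,m,z)$ satisfying $|\hv|\le\Lambda(1+|x|+|m|_2+|z|)$, and
\[
L(t,x,m,v,z)\ge H(t,x,m,z)+\kappa|v-\hv(t,x,m,z)|^2\quad\text{for all }v.
\]

{\bf (H3)} The derivatives $H_x$, $H_z$, $\dd_\mu H$, $\dd_\mu G$ exist, are jointly continuous, and are $\Lambda$-Lipschitz in $(x,m,z,y)$. The Hessian of $H$ in $(x,z)$ and the derivatives $D_y\dd_\mu H$, $D_y\dd_\mu G$ exist and are jointly continuous.

\medskip
{\bf (H4)} The functions $\wt G$ and $\wt H(t,\cdot,Z)$ are convex on $\bL$, for all $t$ and $Z\in\bK$.

\medskip
{\bf (H5)} If $k_0>0$, then $\wt G$ and $\wt H$ are of class $C^2_s$. Nothing is assumed if $k_0=0$.

\medskip
These assumptions can be checked on the coefficients. The next result is proved in Appendix~\ref{app:A}.

\begin{proposition}\label{prop:coef}
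Let $G$ satisfy its part of (H3) and (H4). Let $\Phi$ and $f$ be twice differentiable in $(x,v)$, with linear functional derivatives that are twice differentiable in $y$, all these functions being jointly continuous. Suppose that $\Phi_x,\Phi_v,\dd_\mu\Phi$ are bounded, that $f_x,f_v,\dd_\mu f$ are Lipschitz in $(x,m,v,y)$, and that $f-\lambda_v|v|^2$ is convex in $v$ for some $\lambda_v>0$. Then (H1)--(H4) hold in each of the following cases.

(a) $\Phi=\Phi_0(t)+\Phi_1(t)x+\Phi_2(t)\int y\,m(dy)+\Phi_3(t)v$, and $\wt f(t,\cdot,\cdot)$ is convex on $\bL\times\bU$. If $\wt f$ and $\wt G$ are of class $C^2_s$, then (H5) holds too.

(b) The control splits as $v=(v^0,\dots,v^l)$, and
\[
\Phi=\Phi_0(t)+\Phi_1(t)x+\Phi_2(t)\int y\,m(dy)+\sum_{j=0}^lI_jA^j(t,x,m,v^j),
\]
where the $I_j:\br^n\to K$ are linear isometries. With $w_j:=1+|x|+\int|y|\,m(dy)+|v^j|$ and some $c_0>0$,
\[
A^j_{v^j}(A^j_{v^j})^\top\ge c_0I_n,\qquad|A^j_{v^j}|\le c_1,\qquad|f_{v^j}|\le c_1w_j.
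\]
The increments between $(x,m,v^j,y)$ and any other point $(x',m',v'^j,y')$ satisfy
\begin{align*}
w_j|\de A^j_x|&\le L_0\big(|\de x|+W_2(m,m')\big)+L_1|\de v^j|,\\
w_j|\de\dd_\mu A^j|&\le L_0\big(|\de x|+W_2(m,m')+|\de y|\big)+L_1|\de v^j|,\\
w_j|\de A^j_{v^j}|&\le L_1\big(|\de x|+W_2(m,m')\big)+L_2|\de v^j|.
\end{align*}
The function $\wt f(t,X,u)-\lambda_v\|u\|^2-\lambda_*\|X\|^2$ is convex and, with $c:=c_1^2/c_0$,
\begin{equation}\label{cond}
2\lambda_v>cL_2,\qquad(2\lambda_v-cL_2)\big(2\lambda_*-5(l+1)cL_0\big)\ge4(l+1)c^2L_1^2.
\end{equation}
\end{proposition}

Case (b) is the structure of \cite{BHTY} when each $I_j$ identifies $\br^n$ with the drift or with a column of $\sigma$. Other choices of $I_j$ give nonlinear controlled jumps. A scalar example of case (a) is
\[
dX_s=v_s\,ds+(1+v_s)\,dB_s+\int e\,(X_{s-}+v_s)\,\mathring N(de,ds)+v_s\,dB^0_s+\int e\,v_s\,\mathring N^0(de,ds),
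\]
where $\lambda(de)=\lambda^0(de)=|e|^{-1-\beta}1_{\{0<|e|<1\}}de$ with $0<\beta<2$, and the costs are $f=v^2+(x-\int y\,dm)^2$ and $G=\int\sqrt{1+y^2}\,dm$.

\subsection{Sufficient condition}

The function $z'\mapsto L(t,x,m,\hv(t,x,m,z),z')-H(t,x,m,z')$ is nonnegative and vanishes at $z'=z$. Hence
\begin{equation}\label{Hz}
H_z(t,x,m,z)=\Phi(t,x,m,\hv(t,x,m,z)).
\end{equation}
By (H3), $\wt H$ has a Lipschitz gradient. With $m=\lr(X)$ and $\rho=\lr(X,Z)$, it is given by
\begin{equation}\label{gradH}
D_X\wt H=H_x(t,X,m,Z)+\int\dd_\mu H(t,x',m,z')(X)\,\rho(dx',dz'),\qquad D_Z\wt H=H_z(t,X,m,Z).
\end{equation}
The Hamiltonian system is an equation for $\Theta=(X,Z)$, where $Z$ is $K$-valued and $P$ always denotes its first component:
\begin{equation}\label{FB}
\left\{\begin{aligned}
X_s&=\xi+\int_t^sD_Z\wt H(r,\Theta_r)\,dM_r,\\
P_s&=D\wt G(X_T)+\int_s^TD_X\wt H(r,\Theta_r)\,dr-\int_s^TZ^\sharp_r\,dM_r.
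\end{aligned}\right.
\end{equation}
Solutions are adapted, with $Z\in\mr$ and $\sn\Theta^2:=\sup_s(\|X_s\|^2+\|P_s\|^2)+\|Z\|^2_\mr<\infty$. The following is a quantitative form of Arrow's sufficient condition; compare \cite{FOS} and \cite[Theorem 3.7]{BHTY}.

\begin{theorem}\label{thm:suff}
Assume (H1)--(H4). Let $\Theta$ solve \eqref{FB}, and set $u_s:=\hv(s,X_s,\lr(X_s),Z_s)$. For any $\xi'\in L^2(\f_t)$ and any control $v$, with state $X'$ started at $\xi'$,
\begin{equation}\label{suff}
J_{t,\xi'}(v)\ge J_{t,\xi}(u)+\ip{P_t}{\xi'-\xi}+\kappa\big\|v-\hv(\cdot,X',\lr(X'),Z)\big\|^2_\mr.
\end{equation}
In particular, $u$ is the unique optimal control of $(\mathbf P^{t,\xi})$.
\end{theorem}

\begin{proof}
By \eqref{Hz}, $X$ is the state controlled by $u$. Put $\de X:=X'-X$. Convexity gives $\e[\wt G(X'_T)-\wt G(X_T)]\ge\ip{P_T}{\de X_T}$. It\^o's formula for $P\cdot\de X$ then yields
\[
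J_{t,\xi'}(v)-J_{t,\xi}(u)\ge\ip{P_t}{\xi'-\xi}+\int_t^T\Big\{\e\big[\wt L(s,X'_s,v_s,Z_s)-\wt H(s,\Theta_s)\big]-\ip{D_X\wt H(s,\Theta_s)}{\de X_s}\Big\}ds.
\]
Applying (H2) and then (H4) gives \eqref{suff}. If $\xi'=\xi$ and $v$ is optimal, then $v=\hv(\cdot,X',\lr(X'),Z)$. Thus $X'$ and $X$ both solve the Lipschitz equation $dY_s=H_z(s,Y_s,\lr(Y_s),Z_s)\,dM_s$ from $\xi$. Hence $X'=X$ and $v=u$.
\end{proof}

\section{FBSDEs with jumps}\label{sec:fb}

\subsection{Well-posedness, boundedness and continuity}

One lemma will cover \eqref{FB} and all the auxiliary systems. Let $A_s=(A^x_s,A^z_s)$ map $L^2(\f_s;\br^n\times K)$ into itself, with $A(\Theta)\in\mr$ whenever $\Theta\in\mr$. Let $\Gamma$ map $L^2(\f_T;\br^n)$ into itself. We call $(A,\Gamma)$ \emph{$\Lambda$-monotone} if the increments between any two arguments satisfy
\begin{equation}\label{mono}
\begin{gathered}
\|\de A_s\|\le\Lambda\|\de\Theta\|,\qquad\|\de\Gamma\|\le\Lambda\|\de X\|,\qquad\ip{\de\Gamma}{\de X}\ge0,\\
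\mathfrak m_s:=\ip{\de A^x_s}{\de X}-\ip{\de A^z_s}{\de Z}\ge0,\qquad\|\de A^z_s\|^2\le\Lambda\big(\|\de X\|^2+\mathfrak m_s\big).
\end{gathered}
\end{equation}
The system $(A,\Gamma,\xi)$ is \eqref{FB} with $(A^x,A^z,\Gamma)$ in place of $(D_X\wt H,D_Z\wt H,D\wt G)$.

\begin{lemma}\label{lem:fb}
A $\Lambda$-monotone system has a unique solution. The solutions $\Theta,\Theta'$ of two such systems satisfy, with $C=C(\Lambda,T)$,
\begin{equation}\label{stab}
\sn{\Theta'-\Theta}\le C\big(\|\xi'-\xi\|+\|\Gamma'(X_T)-\Gamma(X_T)\|+\|A'(\Theta)-A(\Theta)\|_\mr\big).
\end{equation}
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$, $a\in\mr$ and $\zeta\in L^2(\f_T)$, consider the system $(\theta A+a,\theta\Gamma+\zeta,\xi)$. Take two solutions with the same $\theta$, and put $R:=\sn{\de\Theta}$ and $\delta:=\|\de\xi\|+\|\de a\|_\mr+\|\de\zeta\|$. By It\^o's formula,
\[
\ip{\de P_T}{\de X_T}-\ip{\de P_t}{\de\xi}=\int_t^T\big(-\theta\mathfrak m_s+\ip{\de a^z_s}{\de Z_s}-\ip{\de a^x_s}{\de X_s}\big)ds.
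\]
Since $\ip{\de P_T}{\de X_T}\ge\ip{\de\zeta}{\de X_T}$, we get $\theta\int_t^T\mathfrak m_s\,ds\le C\delta R$. The last inequality of \eqref{mono}, the bound $\theta^2\le\theta$ and Gr\"onwall's lemma applied to the forward equation give
\[
\sup_s\|\de X_s\|^2\le C(\delta^2+\delta R).
\]
It\^o's formula for $|\de P|^2$, Young's inequality and Gr\"onwall's lemma give $R^2\le C(\delta^2+\sup_s\|\de X_s\|^2)$. Therefore $R\le C\delta$, uniformly in $\theta$. This proves uniqueness. It also proves \eqref{stab}, because $\Theta$ solves the primed system with $a=A(\Theta)-A'(\Theta)$ and $\zeta=\Gamma(X_T)-\Gamma'(X_T)$.

For $\theta=0$, a solution is given by stochastic integration and martingale representation. Suppose the system is solvable at $\theta$ for all data. Map $\Theta$ to the solution at $\theta$ with data $(a+hA(\Theta),\zeta+h\Gamma(X_T),\xi)$. By the estimate, this is a contraction for $h\le h_0(\Lambda,T)$, and its fixed point solves the system at $\theta+h$. Finitely many steps reach $\theta=1$.
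\end{proof}

\begin{lemma}\label{lem:cc}
Let $h(X,Z)$ be defined on a product of Hilbert spaces, convex in $X$ and concave in $Z$, with a $\Lambda$-Lipschitz gradient. Then $\mathfrak m:=\ip{\de h_X}{\de X}-\ip{\de h_Z}{\de Z}\ge0$ and $\|\de h_Z\|^2\le2\Lambda^2\|\de X\|^2+4\Lambda\mathfrak m$.
\end{lemma}

\begin{proof}
The number $\mathfrak m$ is the sum of the four nonnegative terms
\begin{align*}
&h(X',Z)-h(X,Z)-\ip{h_X(X,Z)}{\de X},&&h(X,Z')-h(X',Z')+\ip{h_X(X',Z')}{\de X},\\
&h(X,Z)-h(X,Z')+\ip{h_Z(X,Z)}{\de Z},&&h(X',Z')-h(X',Z)-\ip{h_Z(X',Z')}{\de Z}.
\end{align*}
By the co-coercivity inequality for smooth convex functions, the third term is at least $\frac1{2\Lambda}\|h_Z(X,Z')-h_Z(X,Z)\|^2$. Finally, $\|h_Z(X',Z')-h_Z(X,Z')\|\le\Lambda\|\de X\|$.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $\Theta^\xi$ solve a $\Lambda$-monotone system. Suppose that $A_s$ and $\Gamma$ have G\^ateaux derivatives $DA_s$ at $\Theta^\xi_s$ and $D\Gamma$ at $X^\xi_T$. Then $(DA,D\Gamma)$ is $\Lambda$-monotone, and $(\Theta^{\xi+\epsilon\eta}-\Theta^\xi)/\epsilon$ converges in $\sn\cdot$ to the solution of $(DA,D\Gamma,\eta)$.
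\end{lemma}

\begin{proof}
The quotient solves $(A^\epsilon,\Gamma^\epsilon,\eta)$, where $A^\epsilon_s(\Theta):=[A_s(\Theta^\xi_s+\epsilon\Theta)-A_s(\Theta^\xi_s)]/\epsilon$ and $\Gamma^\epsilon$ is defined likewise. The conditions \eqref{mono} are homogeneous, so they hold for $(A^\epsilon,\Gamma^\epsilon)$ and for its pointwise limit. Apply \eqref{stab}, with the limit system as the unprimed one, and use dominated convergence.
\end{proof}

\begin{theorem}\label{thm:solve}
Assume (H1)--(H4). System \eqref{FB} has a unique solution $\Theta^{t,\xi}$. It is Lipschitz in $\xi$, and $\sn{\Theta^{t,\xi}}\le C(1+\|\xi\|)$. There is a continuous function $V$ on $[0,T]\times\pr_2$ such that $\mathcal V(t,\xi)=\e V(t,\lr(\xi))$. Moreover, for all $\xi,\xi'\in L^2(\f_t)$ and all controls $v$,
\begin{gather}
0\le\mathcal V(t,\xi')-\mathcal V(t,\xi)-\ip{P^{t,\xi}_t}{\xi'-\xi}\le C\|\xi'-\xi\|^2,\label{C11}\\
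\sup_s\|X^v_s\|^2+\|v\|^2_\mr\le C\big(1+\|\xi\|^2+J_{t,\xi}(v)-\mathcal V(t,\xi)\big).\label{coerc}
\end{gather}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cc} to $\wt H(s,\cdot)$ for each $\omega^0$ and integrate. This shows that \eqref{FB} is monotone, so Lemma~\ref{lem:fb} gives the assertions on $\Theta^{t,\xi}$. The lower bound in \eqref{C11} follows from \eqref{suff}. The upper bound follows by exchanging $\xi$ and $\xi'$ and using the Lipschitz continuity of $P^{t,\xi}_t$. For \eqref{coerc}, let $w:=v-\hv(\cdot,X^v,\lr(X^v),Z^{t,\xi})$. Then $\kappa\|w\|_\mr^2\le J_{t,\xi}(v)-\mathcal V(t,\xi)$ and $|v|\le|w|+\Lambda(1+|X^v|+|\lr(X^v)|_2+|Z^{t,\xi}|)$. Gr\"onwall's lemma for the state equation gives the claim.

\emph{Dependence on the law.} Let $\xi\in L^2(\f^1_t)$ have law $\mu$. Lemma~\ref{lem:fb} also applies in the filtration generated by $\xi$ and the noise increments after $t$. By uniqueness, $\Theta^{t,\xi}$ is a measurable functional of these. The same functional solves the system for any other initial value in $L^2(\f^1_t)$ with law $\mu$. Hence $\mathcal V(t,\xi)=:V(t,\mu)$ and $\rho^{t,\mu}_s:=\lr(\Theta^{t,\xi}_s)$ depend on $\xi$ only through $\mu$. Also, $\rho^{t,\mu}$ is adapted to the increments of the common noise after $t$.

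Next let $\xi=\sum_i1_{S_i}\xi_i$, with $\xi_i\in L^2(\f^1_t)$ and $(S_i)$ a finite partition in $\f^0_t$. The solution is then $\sum_i1_{S_i}\Theta^{t,\xi_i}$, and independence gives $\mathcal V(t,\xi)=\e V(t,\lr(\xi))$. Such $\xi$ are dense in $L^2(\f_t)$, and both sides are continuous by \eqref{C11}.

\emph{Continuity in time.} Let $\xi\in L^2(\f^1_0)$. Solve the system on $[0,T]$ with $A_s$ replaced by $1_{\{s\ge t\}}A_s$; we call this the \emph{truncated system}. It is monotone with the same constant. Its solution equals $\Theta^{t,\xi}$ on $[t,T]$, and its component $P_0$ is $\e[P^{t,\xi}_t|\f_0]=P^{t,\xi}_t$. By \eqref{stab}, this solution is continuous in $(t,\xi)$. Since $V(t,\mu)=J_{t,\xi}(u)$, with $u$ as in Theorem~\ref{thm:suff}, (H1) and (H2) show that $V$ is continuous.
\end{proof}

Concatenation of controls gives the dynamic programming principle: for $t\le r\le T$,
\begin{equation}\label{dpp}
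\mathcal V(t,\xi)=\min_v\e\Big[\int_t^rf(s,X^v_s,\lr(X^v_s),v_s)\,ds+\wt V(r,X^v_r)\Big].
\end{equation}
The optimal control of $(\mathbf P^{t,\xi})$ attains this minimum for every $r$.

\subsection{Derivatives in initial $y$}

For a square-integrable law $\rho$ on $\br^n\times K$ with first marginal $m$, define
\[
h(s,\rho;y,z):=H(s,y,m,z)+\int\frac{dH}{d\nu}(s,x',m,z')(y)\,\rho(dx',dz').
\]
By (H3), $h$ is $C^2$ in $(y,z)$ with a bounded Hessian, and it is concave in $z$. The next lemma is a version of the known passage from displacement convexity to convexity in the individual state; see \cite{GM}.

\begin{lemma}\label{lem:atom}
Under (H3) and (H4), the functions $h(s,\rho;\cdot,z)$ and $\frac{dG}{d\nu}(m)(\cdot)$ are convex on $\br^n$.
\end{lemma}

\begin{proof}
Take $(X,Z)$ on $\Omega^1$ with law $\rho$, and an independent event $S$ of probability $\epsilon$. Off $S$, let $X^\epsilon=X'^\epsilon=X$ and $Z^\epsilon=Z$. On $S$, let $X^\epsilon=y$, $X'^\epsilon=y'$ and $Z^\epsilon=z$. By (H4) and \eqref{gradH},
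\begin{align*}
0&\le\epsilon^{-1}\ip{D_X\wt H(s,X'^\epsilon,Z^\epsilon)-D_X\wt H(s,X^\epsilon,Z^\epsilon)}{X'^\epsilon-X^\epsilon}\\
&=\big[h_y(s,\lr(X'^\epsilon,Z^\epsilon);y',z)-h_y(s,\lr(X^\epsilon,Z^\epsilon);y,z)\big]\cdot(y'-y).
\end{align*}
Both laws tend to $\rho$ in $W_2$ as $\epsilon\to0$, so $h_y(s,\rho;\cdot,z)$ is monotone. The proof for $G$ is the same.
\end{proof}

Fix $(t,\mu)$, and write $h_s:=h(s,\rho_s^{t,\mu};\cdot,\cdot)$ and $g:=\frac{dG}{d\nu}(\lr(X^{t,\xi}_T))$, where $\xi\in L^2(\f_t^1)$ has law $\mu$. The \emph{individual system} is the one with $A_s=Dh_s$ and $\Gamma=Dg$, both applied pointwise on $\Omega$. It is monotone by Lemmas~\ref{lem:cc} and~\ref{lem:atom}. Let $\Theta^{t,y,\mu}$ be its solution started at $y\in\br^n$ at time $t$. This solution is adapted to the noise increments after $t$, so
\[
p(t,\mu,y):=P_t^{t,y,\mu}
\]
is deterministic.

\begin{proposition}\label{prop:p}
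Under (H1)--(H4), $p$ is continuous, and it is Lipschitz in $(\mu,y)$ uniformly in $t$. For $\xi\in L^2(\f^1_t)$ we have $P^{t,\xi}_t=p(t,\lr(\xi),\xi)$. The derivative $D_yp$ exists, is jointly continuous and symmetric, and satisfies $0\le D_yp\le CI_n$.
\end{proposition}

\begin{proof}
Let $\xi,\xi'\in L^2(\f_0^1)$ be an optimal coupling of $\mu,\mu'$. By (H3), the corresponding maps $Dh_s$ differ, uniformly in $(y,z)$, by at most $C(\e^1|\Theta^{t,\xi}_s-\Theta_s^{t,\xi'}|^2)^{1/2}$. The maps $Dg$ differ by at most $C(\e^1|X^{t,\xi}_T-X_T^{t,\xi'}|^2)^{1/2}$. Theorem~\ref{thm:solve} and \eqref{stab} give the Lipschitz bound. Applied to the truncated systems, they show that $\Theta^{t,y,\mu}$, and hence $p$, is continuous in $(t,y,\mu)$.

Started at a simple random variable $\eta=\sum_i1_{S_i}y_i$ with $S_i\in\f_t$, the individual system has the solution $\sum_i1_{S_i}\Theta^{t,y_i,\mu}$. Its component $P_t$ is thus $p(t,\mu,\eta)$, and this extends to all $\eta\in L^2(\f_t)$ by density. If $\lr(\xi)=\mu$, then \eqref{gradH} shows that $\Theta^{t,\xi}$ solves the individual system started at $\xi$. So $P_t^{t,\xi}=p(t,\mu,\xi)$.

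By Lemma~\ref{lem:lin}, the derivative of $p$ in a direction $a\in\br^n$ is $P^a_t$. Here $\Theta^a$ solves the linear system with coefficients $D^2h_s(\Theta_s^{t,y,\mu})$ and $D^2g(X_T^{t,y,\mu})$, started at $a$. Let $(t_j,y_j,\mu_j)\to(t,y,\mu)$. By the first paragraph and (H3), the truncated coefficients converge in measure, and they are uniformly bounded. Hence the right side of \eqref{stab} tends to zero, and $D_yp$ is continuous. Finally, It\^o's formula for $P^a\cdot X^{a'}$ gives
\[
P^a_t\cdot a'=\e\Big[X^{a'}_T\cdot D^2g\,X^a_T+\int_t^T\big(X^{a'}_s\cdot h_{yy}X^a_s-Z^a_s\cdot h_{zz}Z^{a'}_s\big)ds\Big],
\]
because the mixed terms cancel. This form is symmetric and nonnegative.
\end{proof}

\subsection{Derivatives in initial $\xi$}

\begin{proposition}\label{prop:xi}
Assume (H1)--(H5) and $k_0>0$. Then $\xi\mapsto p(t,\lr(\xi),\xi)$ is G\^ateaux differentiable on $\bL$. Its derivative in the direction $\eta$ is $\sigma(\xi,\eta)$-measurable and continuous in $(t,\xi,\eta)$.
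\end{proposition}

\begin{proof}
First let $\xi,\eta\in L^2(\f^1_0)$. By (H5) and dominated convergence on $\Omega^0$, Lemma~\ref{lem:lin} applies to the truncated version of \eqref{FB}. The derivative is $P_0^\eta$, where $\Theta^\eta$ solves the linear system with coefficients $1_{\{s\ge t\}}D^2\wt H(s,\Theta_s^{t,\xi})$ and $D^2\wt G(X_T^{t,\xi})$, started at $\eta$.

Let $(t_j,\xi_j,\eta_j)\to(t,\xi,\eta)$. These operators are uniformly bounded. By (H5) and the continuity of $\Theta^{t,\xi}$, their values at the fixed process $\Theta^\eta$ converge in $L^2$. So \eqref{stab} gives continuity.

Each difference quotient is a function of $(\xi,\eta)$ determined by their joint law. This proves the measurability. It also extends the result to $\bL$, since every sequence in $\bL$ has a copy in $L^2(\f_0^1)$ with the same joint law.
\end{proof}

\section{Regularity of the value function}\label{sec:val}

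A continuous function $W$ on $[0,T]\times\pr_2$ is called \emph{regular in $\mu$} if the following hold.
\begin{enumerate}
\item[(i)] $\dd_\mu W$ and $D_y\dd_\mu W$ exist and are jointly continuous, with $|\dd_\mu W|\le C(1+|y|+|\mu|_2)$ and $|D_y\dd_\mu W|\le C$.
\item[(ii)] If $k_0>0$ or $\lambda^0\ne0$, then $D\wt W(t,\cdot)$ is Lipschitz, uniformly in $t$.
\item[(iii)] If $k_0>0$, then $\wt W$ is of class $C^2_s$.
\end{enumerate}
The class $\mathcal C$ consists of those $W$ that also have a continuous time derivative satisfying $|\dd_tW|\le C(1+|\mu|_2^2)$.

\begin{theorem}\label{thm:reg}
Under (H1)--(H5), $V$ is regular in $\mu$ and $\dd_\mu V=p$. Both $\wt V(t,\cdot)$ and $\frac{dV}{d\nu}(t,\mu)(\cdot)$ are convex, with Lipschitz gradients.
\end{theorem}

\begin{proof}
By \eqref{C11} and Proposition~\ref{prop:p}, $\wt V(t,\cdot)$ is convex on $\bL$, with the Lipschitz gradient $p(t,\lr(\xi),\xi)$. Since $D_yp$ is symmetric and nonnegative, $U(t,\mu,y):=\int_0^1p(t,\mu,\theta y)\cdot y\,d\theta$ is convex in $y$ and $D_yU=p$.

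Let $\xi,\xi'$ have laws $\mu,\mu'$, and let $S$ be an event of probability $\epsilon$ independent of them. Put $\xi_\theta:=\xi+\theta1_S(\xi'-\xi)$. Then $\lr(\xi_1)=\mu+\epsilon(\mu'-\mu)$ and $W_2(\lr(\xi_\theta),\mu)\le\sqrt\epsilon\,\|\xi'-\xi\|$. Therefore
\begin{align*}
V(t,\mu+\epsilon(\mu'-\mu))-V(t,\mu)&=\epsilon\int_0^1\e\big[p\big(t,\lr(\xi_\theta),\xi+\theta(\xi'-\xi)\big)\cdot(\xi'-\xi)\big]d\theta\\
&=\epsilon\int U(t,\mu,y)\,(\mu'-\mu)(dy)+O(\epsilon^{3/2}).
\end{align*}
Thus $\frac{dV}{d\nu}=U$. Propositions~\ref{prop:p} and~\ref{prop:xi} give (i)--(iii).
\end{proof}

For $U\in C^2(\br^n)$ with bounded Hessian and $\varphi=(b,\sigma,\gamma,\sigma^0,\gamma^0)\in K$, set
\[
\qr[U](x,\varphi):=b\cdot DU(x)+\tfrac12{\rm Tr}[\sigma\sigma^\top D^2U(x)]+\int_E\big[U(x+\gamma(e))-U(x)-DU(x)\cdot\gamma(e)\big]\lambda(de).
\]
For $W$ regular in $\mu$ and $(\xi,\varphi)\in\bL\times\bK$, the generator is
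\begin{equation}\label{gen}
\begin{aligned}
\gr^W(t,\xi,\varphi):={}&\e^1\qr\Big[\frac{dW}{d\nu}(t,\lr(\xi))\Big](\xi,\varphi)+\frac12\sum_{j=1}^{k_0}\ip{D^2\wt W(t,\xi)\sigma^{0,j}}{\sigma^{0,j}}\\
&+\int_E\Big[\wt W(t,\xi+\gamma^0(e))-\wt W(t,\xi)-\ip{D\wt W(t,\xi)}{\gamma^0(e)}\Big]\lambda^0(de).
\end{aligned}
\end{equation}
By Taylor's formula, the two jump integrands are bounded by $C|\gamma(e)|^2$ and $C\|\gamma^0(e)\|^2$. Dominated convergence shows that each of the three terms in \eqref{gen} is continuous in $(t,\xi,\varphi)$ and bounded by $C(1+\|\xi\|^2+\|\varphi\|^2)$.

Formulas of the following type are known; see \cite{CD18,GPW,TT}. A proof for the class $\mathcal C$ is given in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:ito}
Let $W\in\mathcal C$, $X_t\in L^2(\f_t)$, and $dX_s=\varphi_s\,dM_s$ with $\varphi\in\mr$. Then
\[
\e\wt W(r,X_r)-\e\wt W(t,X_t)=\e\int_t^r\big[\dd_t\wt W(s,X_s)+\gr^W(s,X_s,\varphi_s)\big]ds.
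\]
\end{lemma}

\section{HJB integro-partial differential equation}\label{sec:hjb}

For $r,s\in[0,T]$, $\xi\in\bL$ with law $\mu$, and $v\in\bU$, define
\[
\hr^W(r,s,\xi,v):=\gr^W\big(r,\xi,\Phi(s,\xi,\mu,v)\big)+\wt f(s,\xi,v).
\]
This function is continuous and has quadratic growth. The HJB equation is
\begin{equation}\label{HJB}
\dd_tW(t,\mu)+\inf_{\alpha\in L^2(\mu;\br^d)}\hr^W(t,t,\xi,\alpha(\xi))=0,\qquad W(T,\mu)=G(\mu).
\end{equation}
The expression being minimized depends on $\xi$ only through $\mu$. A \emph{classical solution} is a function $W\in\mathcal C$ satisfying \eqref{HJB} at every $(t,\mu)\in[0,T]\times\pr_2$.

Without common noise, \eqref{HJB} is \eqref{HJB0}. To see this, take a dense sequence $(v_i)$ in $\br^d$, let $\alpha_j(x)$ be a best choice among $v_1,\dots,v_j$ at the point $x$, and use monotone convergence. With common noise, the last two terms of \eqref{gen} couple the values of $\alpha$ at different points, as in \cite{PW}.

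We first solve the minimization for $W=V$.

\begin{lemma}\label{lem:min}
Under (H1)--(H5), there is a $\sigma(\xi)$-measurable $a^*=a^*(r,s,\xi)\in\bU$ such that, with $\hr^*(r,s,\xi):=\hr^V(r,s,\xi,a^*)$,
\begin{equation}\label{gap}
\hr^V(r,s,\xi,v)\ge\hr^*(r,s,\xi)+\kappa\|v-a^*\|^2\quad\text{for all }v\in\bU.
\end{equation}
The maps $a^*$ and $\hr^*$ are continuous, and $|\hr^*|\le C(1+\|\xi\|^2)$.
\end{lemma}

\begin{proof}
Write $\gr(\varphi):=\gr^V(r,\xi,\varphi)$ and $p:=p(r,\mu,\cdot)$. By Theorem~\ref{thm:reg}, $\gr$ is convex on $\bK$, and it has the Lipschitz gradient
\begin{align*}
D\gr(\varphi)=\Big(&p(\xi),\ D_yp(\xi)\sigma,\ p(\xi+\gamma(\cdot))-p(\xi),\\
&\big(D^2\wt V(r,\xi)\sigma^{0,j}\big)_j,\ D\wt V(r,\xi+\gamma^0(\cdot))-D\wt V(r,\xi)\Big).
\end{align*}
For fixed $\varphi$, this is continuous in $(r,\xi)$. For any $\varphi\in\bK$, with $Z:=D\gr(\varphi)$, convexity and (H2) give
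\begin{equation}\label{lower}
\begin{aligned}
\hr^V(r,s,\xi,v)&\ge\gr(\varphi)-\ip Z\varphi+\wt L(s,\xi,v,Z)\\
&\ge\gr(\varphi)-\ip Z\varphi+\wt H(s,\xi,Z)+\kappa\|v-\hv(s,\xi,\mu,Z)\|^2.
\end{aligned}
\end{equation}
We look for $\varphi$ that makes this bound sharp.

Let $\bK_\xi$ be the subspace of $\sigma(\xi)$-measurable elements of $\bK$. It is mapped into itself by $D\gr$ (use Proposition~\ref{prop:xi} for the fourth component) and by $H_z(s,\xi,\mu,\cdot)$. On $\bK_\xi$, the function $\psi:=-\wt H(s,\xi,\cdot)$ is convex with a Lipschitz gradient. So its conjugate $\psi^*$ is proper, lower semicontinuous and strongly convex. Hence $\gr(\varphi)+\psi^*(-\varphi)$ has a minimizer $\varphi^*$ in $\bK_\xi$. The optimality condition says that $Z^*:=D\gr(\varphi^*)$ belongs to $\dd\psi^*(-\varphi^*)$, that is,
\[
\varphi^*=H_z(s,\xi,\mu,Z^*).
\]
Put $a^*:=\hv(s,\xi,\mu,Z^*)$. By \eqref{Hz}, $\Phi(s,\xi,\mu,a^*)=\varphi^*$. So \eqref{lower} with $\varphi=\varphi^*$ is an equality at $v=a^*$, which proves \eqref{gap}. The lower bound on $\hr^*$ is \eqref{lower} with $\varphi=0$. The upper bound follows by taking $v=0$.

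Now let $(r_j,s_j,\xi_j)\to(r,s,\xi)$. Apply \eqref{lower} at $(r_j,s_j,\xi_j)$ with the \emph{fixed} element $\varphi^*$. The corresponding $Z_j$ converge to $Z^*$. Thus there are $c_j\to\hr^*(r,s,\xi)$ and $v_j\to a^*$ such that
\[
c_j+\kappa\|a^*(r_j,s_j,\xi_j)-v_j\|^2\le\hr^*(r_j,s_j,\xi_j)\le\hr^V(r_j,s_j,\xi_j,a^*).
\]
The right side also tends to $\hr^*(r,s,\xi)$. This proves both continuity statements.
\end{proof}

In particular, for $W=V$ the infimum in \eqref{HJB} equals $\hr^*(t,t,\xi)$. It is attained at a unique $\alpha^*(t,\mu,\cdot)\in L^2(\mu;\br^d)$, and $\alpha^*(t,\mu,\xi)=a^*(t,t,\xi)$. We can now state the main result.

\begin{theorem}\label{thm:main}
Under (H1)--(H5), for every $T>0$, the value function $V$ is the unique classical solution of \eqref{HJB}. A control $v$ is optimal for $(\mathbf P^{t,\xi})$ if and only if
\begin{equation}\label{feedback}
v_s=\alpha^*\big(s,\lr(X^v_s),X^v_s\big)\qquad ds\otimes d\mathbb P\text{-a.e.}
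\end{equation}
Consequently, the closed-loop equation has exactly one solution with a square-integrable control.
\end{theorem}

\begin{proof}
\emph{Step 1: existence.} Let $\xi\in L^2(\f_0^1)$ have law $\mu$, and let $t<r\le T$. The time-independent function $V(r,\cdot)$ belongs to $\mathcal C$. By \eqref{dpp} and Lemma~\ref{lem:ito},
\[
V(t,\mu)-V(r,\mu)=\min_v\e\int_t^r\hr^V(r,s,X^v_s,v_s)\,ds.
\]
The constant control $\bar v:=a^*(t,t,\xi)$ gives an upper bound. The optimal control of $(\mathbf P^{t,\xi})$ and \eqref{gap} give a lower bound:
\[
\e\int_t^r\hr^*(r,s,X^{t,\xi}_s)\,ds\le V(t,\mu)-V(r,\mu)\le\e\int_t^r\hr^V(r,s,X^{\bar v}_s,\bar v)\,ds.
\]
Both states tend to $\xi$ in $L^2$ as $s\downarrow t$. After division by $r-t$, both bounds tend to $\hr^*(t,t,\xi)$. Thus the continuous function $V(\cdot,\mu)$ has the continuous right derivative $-\hr^*(t,t,\xi)$, and so it is $C^1$. With Theorem~\ref{thm:reg} and Lemma~\ref{lem:min}, this shows that $V\in\mathcal C$ and that $V$ solves \eqref{HJB}.

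\emph{Step 2: the feedback.} Lemma~\ref{lem:ito} now applies to $V$ itself. For every $\xi\in L^2(\f_t)$ and every control $v$,
\[
J_{t,\xi}(v)-\mathcal V(t,\xi)=\e\int_t^T\big[\hr^V(s,s,X^v_s,v_s)-\hr^*(s,s,X^v_s)\big]ds.
\]
By \eqref{gap}, this vanishes exactly when \eqref{feedback} holds. The assertion on the closed-loop equation follows from the existence and uniqueness of the optimal control.

\emph{Step 3: every classical solution $W$ satisfies $W\le V$.} Let $u$ be optimal, with state $X$. By \eqref{feedback} and \eqref{HJB}, $\dd_t\wt W(s,X_s)+\hr^W(s,s,X_s,u_s)\ge0$ a.e. Lemma~\ref{lem:ito} gives $W(t,\mu)\le J_{t,\xi}(u)=V(t,\mu)$.

\emph{Step 4: the reverse inequality.} Suppose that $W(t_1,\cdot)=V(t_1,\cdot)$, as is the case for $t_1=T$. We show that $W=V$ on $[(t_1-\delta)^+,t_1]$ for some $\delta>0$ independent of $t_1$. The bounds on the time derivatives give, on that interval,
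\begin{equation}\label{small}
0\le V(s,m)-W(s,m)\le C_1\delta(1+|m|_2^2).
\end{equation}
Fix $t$ in the interval, $\xi\in L^2(\f^1_0)$ with law $\mu$, and $\epsilon\in(0,1)$. Call $(r,v)$ \emph{good} if $r\in[t,t_1]$, $v\in\mr$ is a control on $(t,r]$, and
\begin{equation}\label{good}
\e\Big[\int_t^rf(s,X^v_s,\lr(X^v_s),v_s)\,ds+\wt W(r,X^v_r)\Big]\le W(t,\mu)+\epsilon(r-t).
\end{equation}
The pair with $r=t$ is good.

Given a good pair, continue $v$ after $r$ by the optimal control of $(\mathbf P^{r,X^v_r})$. By \eqref{small} and \eqref{good}, the cost of the resulting control exceeds $V(t,\mu)$ by at most $T+C_1\delta(1+\|X_r^v\|^2)$. Then \eqref{coerc} gives
\[
\|X^v_r\|^2+\|v\|_\mr^2\le C\big(1+\|\xi\|^2+T+C_1\delta+C_1\delta\|X^v_r\|^2\big).
\]
Choose $\delta$ with $CC_1\delta\le\frac12$. The controls of all good pairs are then bounded in $\mr$.

Order the good pairs by extension. Given a chain, glue its controls along a sequence of times increasing to the supremum of its times. The glued control belongs to $\mr$ by the bound just proved, and \eqref{good} passes to the limit. By Zorn's lemma there is a maximal good pair $(r,v)$.

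Suppose that $r<t_1$. Let $(\alpha_i)$ be dense in $C_c(\br^n;\br^d)$ for the uniform norm. It is then dense in $L^2(m;\br^d)$ for every $m$. By \eqref{HJB} and monotone convergence, for large $j$,
\[
\e\Big[\dd_t\wt W(r,X^v_r)+\min_{i\le j}\hr^W\big(r,r,X^v_r,\alpha_i(X^v_r)\big)\Big]<\epsilon.
\]
Let $\iota$ be the first minimizing index, which is $\f^0_r$-measurable. Extend $v$ to $(r,r+h]$ by the bounded $\f_r$-measurable value $\alpha_\iota(X_r^v)$. By Lemma~\ref{lem:ito} and continuity, the left side of \eqref{good} increases by at most $\epsilon h$ when $h$ is small. This contradicts maximality.

Hence $r=t_1$. Since $W(t_1,\cdot)=V(t_1,\cdot)$, \eqref{dpp} and \eqref{good} give $V(t,\mu)\le W(t,\mu)+\epsilon T$. Let $\epsilon\to0$. Finitely many such steps cover $[0,T]$.
\end{proof}

\begin{corollary}\label{cor}
Assume the hypotheses of \cite[Theorem 6.2]{BHTY}, with their (A3$'$) weakened to their (A3), and with the continuity of $\gamma$ understood in $L^2_\lambda$. Thus $\sigma$ may be controlled, and no H\"older continuity in time is assumed. Then $V$ is the unique classical solution of \eqref{HJB0} with $V(T,\mu)=\int g(x,\mu)\,\mu(dx)$. This remains true if $\lambda(E)=\infty$. When $\sigma$ is uncontrolled, the bound on $\dd_tW$ in the definition of $\mathcal C$ is automatic, so the uniqueness class is that of \cite{BHTY}.
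\end{corollary}

\begin{proof}
The assumptions (A1$'$), (A2$'$), (A3) and (A4) of \cite{BHTY} give case (b) of Proposition~\ref{prop:coef}. In their notation, $c_0=\lambda_0$, $c_1=L$, $\lambda_*=\lambda_x+\lambda_m$, and their condition on these constants is \eqref{cond} with strict inequalities. For $G(m):=\int g(x,m)\,m(dx)$ we have
\[
\dd_\mu G(m)(y)=g_x(y,m)+\int\dd_\mu g(x,m)(y)\,m(dx).
\]
So their (A2$'$) gives (H3) for $G$, and integrating their (A4) gives the convexity of $\wt G$. Theorem~\ref{thm:main} therefore applies.

For the last assertion, (H2) with $z=0$ gives $f\ge\frac\kappa2|v|^2-C(1+|x|^2+|\mu|_2^2)$. If $\sigma$ and $\gamma$ are uncontrolled, the bounds in (i) of Section~\ref{sec:val} then show that the infimum in \eqref{HJB0} is at most $C(1+|x|^2+|\mu|_2^2)$ in absolute value. The equation bounds $\dd_tW$.
\end{proof}

\section{Summary and future work}

We have shown that displacement convexity of the minimized Hamiltonian and of the terminal cost gives a global classical solution, whichever parts of the noise are controlled. The second derivative in $y$ required of $G$ cannot be dispensed with, since $V=G$ when $\Phi=0$ and $f=|v|^2$.

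Two questions are not addressed here. The first is whether (H4) can be replaced by uniform convexity of the cost functional itself, as in \cite{LY}. The second is the master equation for games with controlled jumps, for which more derivatives are needed.

\appendix

\section{Proof of Proposition~\ref{prop:coef}}\label{app:A}

Assumption (H1) is immediate. Call $(t,x,m,v,z)$ \emph{stationary} if $L_v=0$ there. We use the following three properties.
\begin{enumerate}
\item[(S1)] For fixed $(t,z)$, the increments of $L_x$, $L_v$ and $\dd_\mu L$ from a stationary point to any other point are at most $C(|\de x|+W_2(m,m')+|\de v|+|\de y|)$.
\item[(S2)] At a stationary point, $L_v(t,x,m,v',z)\cdot(v'-v)\ge2\kappa|v'-v|^2$ for all $v'$.
\item[(S3)] If $(t,X,\lr(X),u,Z)$ is a.s.\ stationary, then for all $(X',u')$,
\[
\wt L(t,X',u',Z)\ge\wt L(t,X,u,Z)+\ip{D_X\wt L(t,X,u,Z)}{X'-X}.
\]
\end{enumerate}

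\emph{Step 1: (S1)--(S3) hold.} In case (a) this is clear, because the derivatives of $\Phi$ depend only on $t$.

In case (b), let $z^j:=I_j^*z$. Stationarity means $(A^j_{v^j})^\top z^j=-f_{v^j}$. Hence $c_0|z^j|^2\le c_1|z^j|\,|f_{v^j}|$, and so $|z^j|\le cw_j$. This is the cone property of \cite{BHTY,BWYY}. Multiplying the increment bounds by $|z^j|$ gives (S1), and gives (S2) with $2\kappa=2\lambda_v-cL_2$.

For (S3), put $a:=\|X'-X\|$, $\beta_j:=\|u'^j-u^j\|$ and $\beta:=\|u'-u\|$. Integrate the increment bounds along the segment from $(X,u)$ to $(X',u')$. The first-order Taylor remainder of $\e^1[z^j\cdot A^j]$ is then at most
\[
\frac c2\Big[(2L_0a^2+L_1a\beta_j)+(3L_0a^2+L_1a\beta_j)+(2L_1a\beta_j+L_2\beta_j^2)\Big]
\]
in absolute value. The three brackets come from $x$, $m$ and $v^j$. The remainder of $\wt f$ is at least $\lambda_*a^2+\lambda_v\beta^2$. So the remainder of $\wt L$ is at least
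\[
\tfrac12\big(2\lambda_*-5(l+1)cL_0\big)a^2-2\sqrt{l+1}\,cL_1a\beta+\tfrac12(2\lambda_v-cL_2)\beta^2,
\]
which is nonnegative by \eqref{cond}. Since $D_u\wt L=0$ at $(X,u)$, (S3) follows.

\emph{Step 2: (H2)--(H4) hold.} The function $L$ is coercive in $v$, so it has a minimizer $\hv$. By (S2), this is the only stationary point. Integrating (S2) along segments gives the inequality in (H2). Moreover,
\begin{equation}\label{res}
2\kappa|v-\hv(t,x,m,z)|\le|L_v(t,x,m,v,z)|\quad\text{for all }v.
\end{equation}
Taking $v=0$ gives the growth bound. Taking for $v$ the value of $\hv$ at a fixed point gives continuity at that point. Taking $v=\hv(t,x',m',z')$, and using (S1) and the boundedness of $\Phi_v$, shows that $\hv$ is Lipschitz in $(x,m,z)$.

An increment of $H$ lies between the increments of $L$ computed with $v$ frozen at the two minimizers. By continuity, $H_x$, $H_z$ and $\frac{dH}{d\nu}$ therefore equal $L_x$, $\Phi$ and $\frac{dL}{d\nu}$ evaluated at $\hv$. The Lipschitz bounds in (H3) follow from (S1), the Lipschitz continuity of $\hv$, and the boundedness of the first derivatives of $\Phi$.

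By (S2), $L_{vv}\ge2\kappa I_d$ at $\hv$. The implicit function theorem shows that $\hv$ is differentiable in $(x,z)$, with jointly continuous derivatives. This gives the Hessian in (H3). Also $D_y\dd_\mu H=D_y\dd_\mu L$ at $\hv$, which is continuous.

Finally, take $u=\hv(t,X,\lr(X),Z)$ in (S3) and minimize over $u'$. We find that $\wt H(t,\cdot,Z)$ has a supporting affine function at every $X$, which is (H4).

\emph{Step 3: (H5) in case (a).} Here $\wt L$ is of class $C^2_s$ in $(\Theta,u)$, its gradient is Lipschitz, and $D_{uu}\wt L\ge2\kappa$. Let $\widehat u(\Theta)$ be the minimizer in $u$. For a direction $\Theta'$, let $w$ solve $D_{uu}\wt L\,w=-D_{u\Theta}\wt L\,\Theta'$, with the operators evaluated at $(t,\Theta,\widehat u(\Theta))$. By \eqref{res},
\[
2\kappa\|\widehat u(\Theta+\epsilon\Theta')-\widehat u(\Theta)-\epsilon w\|\le\big\|D_u\wt L\big(t,\Theta+\epsilon\Theta',\widehat u(\Theta)+\epsilon w\big)\big\|=o(\epsilon).
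\]
Since $D\wt H(t,\Theta)=D_\Theta\wt L(t,\Theta,\widehat u(\Theta))$, we obtain $D^2\wt H\,\Theta'=D_{\Theta\Theta}\wt L\,\Theta'+D_{\Theta u}\wt L\,w$. This is continuous in $(t,\Theta,\Theta')$, because the inverses of uniformly coercive, strongly convergent operators converge strongly. \qed

\section{Proof of Lemma~\ref{lem:ito}}\label{app:B}

Both sides of the formula are continuous in $(X_t,\varphi)\in L^2\times\mr$, and additive over time intervals. By density we may assume that $\varphi$ is constant on $(t,r]$ and $\f_t$-measurable, and that $(X_t,\varphi)$ takes finitely many values as a function of $\omega^0$. After conditioning on $\f^0_t$, we may assume that $X_t=\xi$ and $\varphi$ are $\f^1_t$-measurable. By density again, we may take $\gamma^0=\sum_i\eta_i1_{E_i}$, a finite sum with $\eta_i\in L^2(\f^1_t)$ and disjoint sets $E_i$ of finite $\lambda^0$-measure.

Then $X_s=\xi+Y_s+Y^0_s$. Here $Y$ collects the drift and the integrals against $B$ and $\mathring N$, and depends on $\omega^1$ only. The process
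\[
Y^0_s=\sum_j\sigma^{0,j}(B^{0,j}_s-B^{0,j}_t)+\sum_i\eta_i\,\mathring N^0(E_i\times(t,s])
\]
is a L\'evy process on $\Omega^0$ with values in a finite-dimensional subspace of $\bL$. Define
\[
w(s_0,s_1,s_2):=\e\,\wt W\big(s_0,\xi+Y_{s_1}+Y^0_{s_2}\big).
\]
We compute the three partial derivatives. All expressions below are evaluated at $(s_0,\xi+Y_{s_1}+Y^0_{s_2})$.

The derivative in $s_0$ is the expectation of $\dd_t\wt W$.

For $s_2$, apply the finite-dimensional It\^o formula to $Y^0$. The relevant restriction of $\wt W$ is $C^2$ with bounded Hessian if $k_0>0$. If $k_0=0$, then $Y^0$ has finite variation and a Lipschitz gradient suffices. The derivative is the expectation of the last two terms of \eqref{gen}.

For $s_1$, fix $\omega^0$. Then $\zeta:=\xi+Y^0_{s_2}(\omega^0)$ is $\f^1_t$-measurable. Put $m_s:=\lr(\zeta+Y_s)$ and $U^\theta:=\frac{dW}{d\nu}(s_0,m_s+\theta(m_{s+h}-m_s))$. The classical It\^o formula for $U^\theta$ gives
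\begin{align*}
W(s_0,m_{s+h})-W(s_0,m_s)&=\int_0^1\e^1\big[U^\theta(\zeta+Y_{s+h})-U^\theta(\zeta+Y_s)\big]d\theta\\
&=\int_0^1\int_s^{s+h}\e^1\qr[U^\theta](\zeta+Y_{s'},\varphi)\,ds'\,d\theta.
\end{align*}
The stochastic integrals have mean zero, by the Burkholder--Davis--Gundy inequality and the bound on $D^2U^\theta$. Divide by $h$ and let $h\downarrow0$. By dominated convergence, the right derivative in $s$ is the first term of \eqref{gen}. That term is continuous in $s$ and has quadratic growth, so we may integrate in $s$ and then in $\omega^0$. Thus the derivative of $w$ in $s_1$ is the expectation of the first term of \eqref{gen}.

The three partial derivatives are jointly continuous. The chain rule for $s\mapsto w(s,s,s)$ proves the lemma. \qed

\end{document}
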